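# Attracting singularities force chaos: the N-body problem on the torus and the threshold for the n-centre problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $N\ge2$ mutually attracting bodies on a flat two-torus are chaotic at every energy above the supremum of the potential. This holds for all masses, for singularities $r^{-\alpha}$ with any $0<\alpha<2$ or logarithmic ones, and in any smooth external field. There is a compact collision-free invariant set of positive entropy, and the relative position of two bodies traces any prescribed Jordan curve, suitably magnified, along a periodic solution.

The same method answers the question of Bolotin and Kozlov about weak singularities on the torus. It proves their conjectured sharp criterion $\sum\alpha_j>2\chi$ for the $n$-centre problem, except for some triples of centres of unequal orders on the sphere. In the plane we obtain the sharp criterion without exceptions.

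## 1. Introduction

All data are $C^\infty$ away from the stated singularities. We call a system with Hamiltonian $H=\frac12\|p\|^2+V(q)$ **chaotic at energy $h$** if the level $\{H=h\}$ contains a compact invariant set of collision-free orbits with positive topological entropy.

### 1.1 Known results

Consider a particle on a closed connected Riemannian surface of Euler characteristic $\chi$. Suppose that near each of $n$ centres $a_j$,
$$V(q)=-\frac{f_j(q)}{\operatorname{dist}(q,a_j)^{\alpha_j}}+U_j(q),\qquad \alpha_j>0,\quad f_j(a_j)>0, \tag{1}$$
with $f_j,U_j$ smooth. We also consider the Euclidean plane, where $\chi=1$ and
$$V(q)=-\sum_{j=1}^n\frac{m_j}{|q-a_j|^{\alpha_j}}+U(q),\qquad m_j>0, \tag{2}$$
with $U$ smooth and bounded above. Put
$$k_j=\Big\lfloor\frac{2}{2-\alpha_j}\Big\rfloor\quad(k_j=\infty\text{ if }\alpha_j\ge2),\qquad A=\sum_j\Big(2-\frac2{k_j}\Big)\le\sum_j\alpha_j .$$
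The best general criterion extends the Newtonian results of Bolotin [B1] and Knauf [Kn].

**Theorem BK** (Bolotin–Kozlov [BK2, Theorems 2.1 and 3.1]). *If $A>2\chi$, then system (1) or (2) is chaotic at every energy $h>\sup V$.*

On a closed surface with $1\le\alpha_j<2$, the weaker condition $\sum\alpha_j>2\chi$ already excludes polynomial integrals [BK1]. Bolotin and Kozlov conjectured that it implies chaos [BK2, §1].

Weak singularities ($\alpha_j<1$) contribute nothing to $A$. Following the non-integrability theorem of Kozlov and Treschev [KT], Bolotin and Kozlov asked whether a singularity of order $\frac12<\alpha<1$ on the torus always forces positive entropy [BK2, §3].

Baranzini and Canneori later constructed symbolic dynamics for orders in $[1,2)$, with at least three centres in the plane or five on the sphere [BC1], and for two centres of order $2$ [BC2]. All these cases satisfy $A>2\chi$.

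With more degrees of freedom, Bolotin and Negrini [BN] proved positive entropy for the regularized Newtonian problem of $n\ge3$ centres in space. For Newtonian singularities along submanifolds, chaotic orbits are obtained perturbatively, by shadowing nondegenerate collision chains [B2]; see [B3] for two bodies on a sphere. The regularization approach is not available for three or more bodies, because multiple collisions cannot in general be regularized.

### 1.2 New results

Let $\mathbb T$ be a flat two-torus, and let $\Sigma\subset\mathbb T^N$ be the collision set. Consider
$$H=\sum_{i=1}^N\frac{|p_i|^2}{2m_i}+V(q),\qquad m_i>0,$$
where $V$ is smooth off $\Sigma$. Near each $q^*\in\Sigma$ we assume
$$V(q)=-\sum_{i<j,\ q_i^*=q_j^*}m_im_j\,u(|q_i-q_j|)+(\text{a smooth function}). \tag{3}$$
Here $u(r)=r^{-\alpha}$ with $0<\alpha<2$, or $u(r)=-\log r$.

**Theorem 1.** *Let $N\ge2$ and $h>\sup V$. There is a compact set $K\subset\mathbb T^N\setminus\Sigma$ such that the solutions of energy $h$ that stay in $K$ have the following properties.*

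*(a) They form a compact invariant set of positive topological entropy.*

*(b) For some $c>0$ and all large $T$, the periodic ones of period at most $T$ represent at least $e^{cT}$ free homotopy classes of $\mathbb T^N\setminus\Sigma$.*

*(c) Let $J:S^1\to\mathbb R^2$ be a Jordan curve and let $\eta>0$. For every sufficiently large $R$ there is a periodic one for which $q_1-q_2$ lifts to a closed plane curve that, after reparametrization, is uniformly within $\eta R$ of $RJ$.*

No smallness, symmetry or nondegeneracy is assumed.

The theorem also applies to Newtonian gravity in a three-dimensional rectangular periodic box, with the Ewald potential. By reflection symmetry, the motions with all bodies in one horizontal plane form an invariant subsystem of type (3) with $\alpha=1$. So that problem is chaotic for all $N\ge2$, all masses and all $h>\sup V$.

**Theorem 2.** *Consider (1) on a closed surface, with $0<\alpha_j<2$. If $\sum\alpha_j>2\chi$ and $A\ge2\chi$, the system is chaotic at every energy $h>\sup V$.*

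**Corollary.** *Let $h>\sup V$.*

*(i) On the torus and the Klein bottle, a single singularity of any positive order forces chaos.*

*(ii) For $1\le\alpha_j<2$, the condition $\sum\alpha_j>2\chi$ forces chaos, except possibly on the sphere with $n=3$ and $\sum1/k_j>1$. In particular, the Bolotin–Kozlov conjecture holds whenever the orders are equal.*

*Proof.* For (i), use Theorem 2 if $A=0$ and Theorem BK otherwise.

For (ii), note that $A\ge n$. The condition $A\ge2\chi$ is automatic if $\chi\le0$. On $\mathbb{RP}^2$ the hypothesis gives $n\ge2$, so the condition holds. On $S^2$ the hypothesis gives $n\ge3$, and $A<4$ is possible only if $n=3$ and $\sum1/k_j>1$. Three equal orders with sum greater than $4$ have $k_j\ge3$. ∎

**Theorem 3.** *The planar problem (2) is chaotic at every energy $h>\sup V$ provided that*
$$\sum_{\alpha_j\ge1}\min(\alpha_j,2)>2 .$$

For orders $\alpha_j\ge1$, the only cases not covered by Theorem 3 are one centre and two Newtonian centres. With $U=0$ these are the integrable central force problem and Euler's problem. Thus Euler's problem becomes chaotic at every positive energy as soon as one exponent is increased, however slightly. Theorem BK required an increase to $4/3$.

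The strict inequality $\sum\alpha_j>2\chi$ in Theorem 2 is also needed. If $\sum\alpha_j=4$, the flat metric $\prod|z-a_j|^{-\alpha_j}|dz|^2$ on the sphere is the Jacobi metric of a system (1). Its Jacobi fields grow linearly, so every compact collision-free invariant set has zero entropy.

We do not settle the exceptional triples in (ii), nor the conjecture of [BK2] on non-Newtonian centres in $\mathbb R^3$.

### 1.3 The idea

Solutions of energy $h$ are geodesics of the Jacobi metric $2(h-V)\|dq\|^2$. By a theorem of Marchal, a curve passing very close to a collision can be shortened by a definite amount.

We minimize length plus a small penalty for deviating from prescribed winding numbers around the collisions. The penalty is too small to hold a minimizer at a collision, and away from collisions it exerts no force. So minimizers are true solutions. At scale $R$, however, length is of order $R$, while the number of winding numbers is of order $R^2$. The penalty therefore controls the large-scale shape of the minimizer.

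Modifying the action by 1-forms that are closed where minimizers travel is an idea of Mather [Mat]. Our penalty also resembles Ekeland's variational principle. For smooth metrics on the two-torus, gaps in the set of minimal geodesics are known to produce chaos [BR, GK]. Those proofs use the ordering of curves in a plane, whereas ours works in every dimension.

## 2. The penalization lemma

Let $(M,g_0)$ be a compact connected Riemannian manifold. Let $W:M\to(0,\infty]$ be continuous, and smooth outside the nonempty set $\Sigma=W^{-1}(\infty)$. Put $g=Wg_0$. We allow a boundary, provided it is disjoint from $\Sigma$ and totally geodesic for $g$.

For a $g_0$-rectifiable path let $L(\gamma)=\int_\gamma\sqrt W\,ds_0$. Let $d(x,y)$ be the infimum of $L$ over paths from $x$ to $y$. Unless stated otherwise, length means $L$.

Paths parametrized by length are uniformly Lipschitz for $g_0$. The functional $L$ is lower semicontinuous under uniform convergence, being the supremum of the lengths for the continuous metrics $\min(W,k)g_0$. Hence shortest paths exist between points at finite distance.

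**Definition.** We call $g$ a *Marchal metric* if:

- **(M1)** $d(x,y)\to0$ as $y\to x$, for every $x\in M$;
- **(M2)** no shortest path has an interior point in $\Sigma$.

By (M1), $d$ is finite and continuous. In Sections 2 and 3, $g$ is a Marchal metric.

Fix $r>0$ so small that every closed curve of length at most $4r$ bounds a Lipschitz disc of $g_0$-area at most $1$. Such a disc is obtained by coning off the curve in a coordinate chart.

**Lemma 2.1.** *There are $\delta,\mu>0$ with the following property. If $\gamma:[-r,r]\to M$ is parametrized by length and $d(\gamma(0),\Sigma)\le\delta$, then*
$$d(\gamma(-r),\gamma(r))\le2r-\mu .$$

*Proof.* Otherwise there are such paths $\gamma_k$ with $d(\gamma_k(0),\Sigma)\to0$ and with the distance between their endpoints tending to $2r$. A subsequence converges uniformly to a path $\gamma$ with $\gamma(0)\in\Sigma$. Each half of $\gamma$ has length at most $r$, and its endpoints are at distance $2r$. This contradicts (M2). ∎

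Set
$$\mathcal N=\{x:d(x,\Sigma)\le\delta\},\qquad K=\{x:d(x,\Sigma)\ge\delta\}.$$

**Lemma 2.2 (penalization).** *Let $\pi:\tilde M\to M$ be a covering. Let $(\theta_i)$ be a countable family of smooth 1-forms on $\tilde M$ that are closed outside $\pi^{-1}\mathcal N$ and satisfy $\sum_i|d\theta_i|_{g_0}\le B$, where $B>0$. Put $\varepsilon=\mu/(2B)$.*

*Given a closed curve $\Gamma$ of finite length in $\tilde M$, define*
$$E(\gamma)=\sum_i\Big|\int_\gamma\theta_i-\int_\Gamma\theta_i\Big| .$$
*Call a closed curve $\gamma$ a competitor if it is freely homotopic to $\Gamma$ in $\tilde M$ and*
$$L(\gamma)+\varepsilon E(\gamma)\le L(\Gamma). \tag{4}$$
*Suppose that all competitors have length greater than $2r$ and meet a fixed compact set. Then some competitor is a closed geodesic disjoint from $\pi^{-1}\mathcal N$.*

*Proof.* The curve $\Gamma$ is itself a competitor. Parametrized proportionally to length, the competitors are uniformly Lipschitz and lie in a compact set. On such a family each $\int_\gamma\theta_i$ is continuous under uniform convergence. So $L+\varepsilon E$ is lower semicontinuous, and it attains its minimum at a competitor $\gamma$.

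Parametrize $\gamma$ by length, and suppose that $\pi\gamma(0)\in\mathcal N$. By Lemma 2.1, the endpoints of $\pi\gamma|_{[-r,r]}$ are joined by a path of length at most $2r-\mu$. The two paths bound a disc of area at most $1$, which lifts to $\tilde M$.

Replace $\gamma|_{[-r,r]}$ by the lift of the shorter path. The homotopy class is unchanged, and $L$ decreases by at least $\mu$. By Stokes' theorem, $E$ increases by at most $B$. Thus $L+\varepsilon E$ decreases by at least $\mu/2$, a contradiction.

So $\gamma$ avoids $\pi^{-1}\mathcal N$. All the $\theta_i$ are closed near $\gamma$, and small local changes of $\gamma$ do not affect $E$. Hence $\gamma$ locally minimizes length and is a closed geodesic. ∎

The constant $\varepsilon$ depends on the covering and the forms only through $B$, and it does not depend on $\Gamma$.

Call $g$ **rich** if, for some $c>0$ and all large $T$, the closed geodesics in $K$ of length at most $T$ represent at least $e^{cT}$ free homotopy classes of $M\setminus\Sigma$.

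**Lemma 2.3.** *If $g$ is rich, the geodesic flow has positive entropy on the compact set of unit vectors whose geodesics stay in $K$ for all time.*

*Proof.* Choose $\rho>0$ so that any two uniformly $\rho$-close closed curves in $K$ are homotopic in $M\setminus\Sigma$. Take $e^{cT}$ pairwise non-homotopic closed geodesics of length at most $T$. At least $e^{cT}/(1+2T/\rho)$ of them have lengths within $\rho/2$ of each other.

Any two of these, parametrized by length, are more than $\rho/2$ apart at some time in $[0,T]$. Otherwise they would be $\rho$-close after a linear reparametrization. This gives exponentially large separated sets. ∎

**Lemma 2.4.** *If $v:\{0,1\}^n\to\mathbb R^n$ satisfies $\|v(\omega)-\omega\|_{\ell^1}\le n/8$ for all $\omega$, then $v$ takes at least $e^{n/8}$ values.*

*Proof.* Each fibre of $v$ lies in a Hamming ball of radius $n/4$. By Hoeffding's inequality, such a ball has at most $2^ne^{-n/8}$ points. ∎

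## 3. Two criteria for chaos

### 3.1 Manifolds that map to a two-torus

**Proposition 3.1.** *Let $g$ be a Marchal metric on a closed manifold $M$ of any dimension. Suppose that $f:M\to\mathbb R^2/\mathbb Z^2$ is smooth and surjective on fundamental groups, and that $f^{-1}(0)\subset\Sigma$. Then:*

*(a) $g$ is rich.*

*(b) For every Jordan curve $J$, every $\eta>0$ and all large $R$, there is a closed geodesic $\gamma$ in $K$ such that $f\gamma$ lifts to a closed plane curve within $\eta R$ of $RJ$, after reparametrization.*

*Proof.* Let
$$\tilde M=\{(x,y)\in M\times\mathbb R^2:f(x)=y\bmod\mathbb Z^2\},\qquad F(x,y)=y .$$
Then $\tilde M$ is a connected $\mathbb Z^2$-cover of $M$, and $F$ is proper and Lipschitz.

**The forms.** By compactness, there is $\rho\in(0,\frac12)$ such that the $f$-preimage of the closed $\rho$-disc about $0$ lies in $\mathcal N$. Let $\psi$ be a smooth function that vanishes near $0$ and equals $1$ on $[\rho,\infty)$. For $z\in\mathbb Z^2$ put
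$$\theta_z=F^*\Big(\frac1{2\pi}\,\psi(|y-z|)\,d\arg(y-z)\Big).$$
The forms $d\theta_z$ are translates of one another and have disjoint supports in $\pi^{-1}\mathcal N$. This fixes $B$ and $\varepsilon$ in Lemma 2.2.

For a closed curve $\gamma$ in $\tilde M$ we use two facts:

- If $F\gamma$ avoids the $\rho$-disc about $z$, then $\int_\gamma\theta_z$ is the winding number of $F\gamma$ about $z$.
- If $\int_\gamma\theta_z\ne0$, then $z$ is within distance $1$ of the convex hull of $F\gamma$.

**Proof of (a).** Fix two loops of finite length at a common base point whose images under $f$ have classes $(1,0)$ and $(0,1)$. Concatenating their lifts turns a closed lattice path $P$ with $l$ unit steps into a closed curve $\Gamma(P)$ in $\tilde M$. It has length at most $\lambda l$, and $F\Gamma(P)$ is uniformly within $C_0$ of $P$. The constants $\lambda$ and $C_0$ do not depend on $P$.

Let $R$ be a large integer, chosen independently of $n$, with $R\ge96\lambda/\varepsilon$. For $i=1,\dots,n$ let
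$$Q_i=[(i-1)R,iR]\times[0,R].$$
Let $Z_i$ be the set of lattice points in $Q_i$ at distance greater than $C_0+1$ from $\partial Q_i$. Then $|Z_i|\ge R^2/2$. Put $Z_0=\bigcup_i\big(Z_i-(0,R)\big)$.

For $\omega\in\{0,1\}^n$, let $P_\omega$ be the positively oriented boundary of
$$\big([0,nR]\times[-R,0]\big)\cup\bigcup_{\omega_i=1}Q_i ,$$
and let $\Gamma_\omega=\Gamma(P_\omega)$. Then $L(\Gamma_\omega)\le6\lambda nR$, and
$$\int_{\Gamma_\omega}\theta_z=1\quad(z\in Z_0),\qquad \int_{\Gamma_\omega}\theta_z=\omega_i\quad(z\in Z_i,\ i\ge1).$$
By (4), every competitor $\gamma$ for $\Gamma_\omega$ satisfies
$$L(\gamma)\le6\lambda nR,\qquad E(\gamma)\le\frac{6\lambda nR}{\varepsilon}\le\frac{nR^2}{16}. \tag{5}$$

Hence $\int_\gamma\theta_z\neq0$ for at least $7nR^2/16$ points $z\in Z_0$. These points lie within distance $1$ of the convex hull of $F\gamma$. As $R$ is large, this forces $L(\gamma)>2r$. Together with (5), it also confines $F\gamma$ to a disc of radius $C_1n$ about $0$, with $C_1$ independent of $n$ and $\omega$.

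Lemma 2.2 now gives a closed geodesic $\gamma_\omega$ that lies over $K$ and satisfies (5). Let $w_\omega(z)=\int_{\gamma_\omega}\theta_z$ be its winding function on $\mathbb Z^2$, and let $v_i(\omega)$ be the average of $w_\omega$ over $Z_i$. By (5),
$$\|v(\omega)-\omega\|_{\ell^1}\le\frac{2E(\gamma_\omega)}{R^2}\le\frac n8 .$$
By Lemma 2.4, there are at least $e^{n/8}$ distinct functions $w_\omega$.

Suppose that $\pi\gamma_\omega$ and $\pi\gamma_{\omega'}$ are freely homotopic in $M\setminus\Sigma$. The lifted homotopy avoids $F^{-1}(\mathbb Z^2)$, so $w_{\omega'}$ is a translate of $w_\omega$. These functions are nonzero and supported in the disc of radius $C_1n$. Hence one homotopy class accounts for only $O(n^2)$ of them.

We obtain at least $e^{n/8}/O(n^2)$ classes of closed geodesics of length at most $6\lambda Rn$. This proves (a).

**Proof of (b).** Jordan curves are uniform limits of simple polygons, and geodesics can be reversed. So we may take $J=P$ to be a positively oriented simple closed polygon.

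We use the stable norm of the $\mathbb Z^2$-cover [BBI, §8.5]. This is a norm $\|\cdot\|$ on $\mathbb R^2$ such that the distance on $\tilde M$ satisfies
$$\tilde d(x,x')=\|Fx-Fx'\|+o(|Fx-Fx'|)+O(1) \tag{6}$$
uniformly in $x,x'$. Write $\operatorname{len}$ for length in this norm.

Divide each side of $RP$ into $\lceil\sqrt R\rceil$ equal parts. Choose points of $\tilde M$ whose $F$-images are within a bounded distance of the division points, and join consecutive ones by shortest paths. This gives a closed curve $\Gamma_R$ with $F\Gamma_R$ uniformly within $O(\sqrt R)$ of $RP$. By (6),
$$L(\Gamma_R)=R\operatorname{len}(P)+o(R).$$

Every competitor has $E=O(R)$, whereas $\int_{\Gamma_R}\theta_z=1$ for at least a constant times $R^2$ points $z$. As in (a), Lemma 2.2 applies for large $R$. It gives closed geodesics $\gamma_R$ over $K$ such that $F\gamma_R$ lies in a disc of radius $O(R)$ about $0$, and
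$$L(\gamma_R)\le R\operatorname{len}(P)+o(R),\qquad E(\gamma_R)=O(R).$$

Parametrize $\gamma_R$ on $S^1$ proportionally to length. The curves $R^{-1}F\gamma_R$ are uniformly bounded and uniformly Lipschitz. Let $y$ be any subsequential limit as $R\to\infty$. Applying (6) to inscribed polygons gives $\operatorname{len}(y)\le\operatorname{len}(P)$.

Let $D$ be a closed disc disjoint from $y$ and $P$. For large $R$ in the subsequence and $z\in RD\cap\mathbb Z^2$, the integrals $\int_{\gamma_R}\theta_z$ and $\int_{\Gamma_R}\theta_z$ are the winding numbers of $y$ and $P$ about $D$. The number of such $z$ is of order $R^2$, while $E(\gamma_R)=O(R)$. So the two winding numbers agree.

The winding number of $P$ jumps across $P$. Therefore the image of $y$ contains $P$. Since $\operatorname{len}(y)\le\operatorname{len}(P)$, the curve $y$ has no arcs outside $P$. It maps to $P$ with degree one and has length $\operatorname{len}(P)$, so it traverses $P$ once, monotonically. This holds for every subsequential limit, which proves (b). ∎

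### 3.2 Annuli

**Proposition 3.2.** *Let $g$ be a Marchal metric on a compact annulus $M$, with $\Sigma$ finite and nonempty. Suppose that both boundary geodesics have length $\ell$, and that every noncontractible closed curve has length at least $\ell$. Then $g$ is rich.*

*Proof.* First, a closed geodesic that winds $k$ times around the annulus has length at least $|k|\ell$. Indeed, it is a closed edge path in a finite graph. So it decomposes into simple loops and back-and-forth segments, each of which winds $0$ or $\pm1$ times.

Fix $b\in\Sigma$. Fix a simple arc $\sigma$, of length $s$, that joins the boundary components and avoids $\Sigma$. Let $\beta$ be a 2-form of integral $1$ supported in a small disc about $b$, contained in $\mathcal N$ and disjoint from $\sigma\cup\partial M$. Put $B=\max|\beta|_{g_0}$ and $\varepsilon=\mu/(2B)$. Fix an integer $R\ge16s/\varepsilon$.

Let $\tilde M$ be the cyclic cover of degree $nR$. Lifts of $\sigma$ cut it into $n$ blocks, each made of $R$ fundamental domains. Since $H^2(\tilde M;\mathbb R)=0$, there are 1-forms $\theta_1,\dots,\theta_n$ such that $d\theta_i$ is the sum of the $R$ lifts of $\beta$ in block $i$.

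For $\omega\in\{0,1\}^n$ define a closed curve $\Gamma_\omega$ block by block:

- If $\omega_i=0$, it follows the lower boundary of block $i$.
- If $\omega_i=1$, it goes up a lift of $\sigma$, follows the upper boundary, and comes down a lift of $\sigma$.

Let $\Gamma_0$ be the lower boundary of $\tilde M$. With suitable orientations,
$$L(\Gamma_\omega)\le nR\ell+2ns,\qquad \int_{\Gamma_0}\theta_i-\int_{\Gamma_\omega}\theta_i=R\omega_i .$$

The cover is compact, and competitors project to noncontractible curves, so Lemma 2.2 applies. It gives a closed geodesic $\gamma_\omega$. Since $L(\gamma_\omega)\ge nR\ell$, inequality (4) gives
$$E(\gamma_\omega)\le\frac{2ns}{\varepsilon}\le\frac{nR}8 .$$
Lemma 2.4 therefore applies to
$$v_i(\omega)=\frac1R\Big(\int_{\Gamma_0}\theta_i-\int_{\gamma_\omega}\theta_i\Big).$$

The vector $v(\omega)$ depends only on the free homotopy class of $\gamma_\omega$ in $\tilde M\setminus\pi^{-1}\Sigma$, because a homotopy can be pushed radially off the discs about the lifts of $b$. Each class in $M\setminus\Sigma$ has at most $nR$ lifts. We obtain at least $e^{n/8}/(nR)$ classes of closed geodesics of length at most $n(R\ell+2s)$. ∎

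## 4. The N-body problem

We verify (M1) and (M2) by comparison with a homogeneous model. On $\mathbb R^D$ let
$$W_0(x)=\sum_\nu c_\nu|A_\nu x|^{-\alpha},\qquad 0<\alpha<2 .$$
The sum is finite and nonempty, $c_\nu>0$, and each $A_\nu:\mathbb R^D\to\mathbb R^2$ is a linear surjection. Let $L_0$ and $d_0$ be the length and distance for $W_0|dx|^2$.

**Lemma 4.1.** *Suppose that $g=(1+o(1))W_0|dx|^2$ as $x\to0$, in coordinates centred at $x^*\in\Sigma$. Then (M1) holds at $x^*$. If a shortest path of $g$ has $x^*$ as an interior point, then a shortest path of $W_0|dx|^2$ has $0$ as an interior point.*

*Proof.* Put $\kappa=1-\alpha/2$. We first show that
$$d_0(x,y)\le C|x-y|^\kappa \tag{7}$$
(compare [Mad]). Let $\rho=|x-y|$, and choose $z$ uniformly in the ball of radius $\rho$ about $x$. The random vector $A_\nu(z-x)$ has density at most $C\rho^{-2}$, supported in a disc of radius $C\rho$. So for every $e\in\mathbb R^2$ and $0<t\le1$,
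$$\mathbb E\,|e+tA_\nu(z-x)|^{-\alpha/2}\le C(t\rho)^{-\alpha/2}.$$
The same holds with $z-y$ in place of $z-x$. Integrating in $t$ shows that the broken line from $x$ to $y$ through $z$ has mean $L_0$-length at most $C\rho^\kappa$. This proves (7), and hence (M1) at $x^*$.

Next, $W_0(x)\ge c|x|^{-\alpha}$, so $d_0(0,x)\ge c'|x|^\kappa$. Thus $d_0$-bounded sets are bounded, and $W_0$ has a positive lower bound on them.

Let $\gamma$ be a shortest path of $g$, parametrized by length, with interior point $\gamma(0)=x^*$. For small $s>0$ put
$$\gamma_s(t)=s^{-1/\kappa}\gamma(st),\qquad |t|\le1 .$$
Dilation by a factor $a$ multiplies $L_0$ by $a^\kappa$. So $\gamma_s$ has $L_0$-speed $1+o(1)$ as $s\to0$.

Moreover, $d_0(\gamma_s(-1),\gamma_s(1))\to2$. Indeed, a path between these points of $L_0$-length at most $2-\eta$ stays in a fixed bounded set. Scaled back, it would have length at most $s(2-\eta)(1+o(1))<2s$, contradicting the minimality of $\gamma$.

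A subsequence of the $\gamma_s$ converges uniformly. The limit passes through $0$ at $t=0$, and each half has $L_0$-length at most $1$. By (7), its endpoints are at $d_0$-distance $2$. It is the required shortest path. ∎

We use the following classical result.

**Marchal's theorem** ([Mar]; for general $\alpha$, Ferrario–Terracini [FT, §10]). *Consider at least two positive masses in the plane, with Lagrangian*
$$\sum_i\tfrac12m_i|\dot x_i|^2+\sum_{i<j}m_im_j|x_i-x_j|^{-\alpha},\qquad 0<\alpha<2 .$$
*An $H^1$ path that minimizes the action with fixed endpoints on a fixed time interval has no collision at an interior time.*

**Proof of Theorem 1.** Take $M=\mathbb T^N$, $g_0=\sum m_i|dq_i|^2$ and $W=2(h-V)$. We check that $g=Wg_0$ is a Marchal metric.

*Length and action.* Every $H^1$ path satisfies
$$\int\tfrac12\big(|\dot q|_{g_0}^2+W\big)\,dt\ge L .$$
A path of finite length can be parametrized by $dt=ds_0/\sqrt W$, because $W$ is finite for almost every $s_0$. It then belongs to $H^1$ and gives equality. So a shortest path, parametrized in this way, minimizes the action with fixed endpoints and fixed time. The same holds for $W_0$.

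Fix $q^*\in\Sigma$, and put $x_i=q_i-q_i^*$. Write $i\sim j$ if $q_i^*=q_j^*$, and call the equivalence classes clusters.

*Power potentials.* Let
$$W_0=2\sum_{i<j,\ i\sim j}m_im_j|x_i-x_j|^{-\alpha}.$$
By (3), $W-W_0$ is bounded near $q^*$, while $W_0\to\infty$ at $q^*$. Lemma 4.1 therefore applies, in linear coordinates orthonormal for $g_0$. This gives (M1).

If (M2) failed at $q^*$, there would be an action minimizer for $W_0$ passing through $0$ at an interior time. This action is a sum of independent actions, one for each cluster. A cluster with at least two bodies would then contradict Marchal's theorem.

*The logarithmic potential.* Near $q^*$, $W$ is bounded by a multiple of the function $W_0$ above with $\alpha=1$. So (M1) follows from (7).

For (M2) we use Marchal's averaging directly (compare [BFT]). Suppose that an action minimizer on a short interval $[-T,T]$ passes through $q^*$ at time $0$. Take $i\ne j$ with $i\sim j$. Let $\psi\ge0$ be smooth, equal to $1$ near $0$ and equal to $0$ at $\pm T$. Replace $x_i(t)$ by $x_i(t)+\rho\psi(t)e$, and average the action over unit vectors $e$.

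The kinetic and smooth terms change by $O(\rho^2)$, since their first-order changes average to zero. The average of $-\log|x+ae|$ is $-\log\max(|x|,a)$. So no singular term increases, and the $(i,j)$ term decreases by at least
$$m_im_j\log2\cdot\operatorname{meas}\{t:\psi(t)=1,\ |x_i(t)-x_j(t)|\le\rho/2\}.$$
Since the path is in $H^1$, we have $|x_i(t)-x_j(t)|=o(|t|^{1/2})$. Hence this measure divided by $\rho^2$ tends to infinity as $\rho\to0$. For small $\rho$ the averaged action is below the minimum, a contradiction.

*Conclusion.* Identify $\mathbb T$ linearly with $\mathbb R^2/\mathbb Z^2$, and put $f(q)=q_1-q_2$. This map is surjective on fundamental groups, and $f^{-1}(0)\subset\Sigma$. Apply Proposition 3.1 and Lemma 2.3. On $K$, physical time and Jacobi length differ by a factor bounded above and below by positive constants. Positive entropy and exponential growth are therefore preserved, and (a)–(c) follow. ∎

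## 5. Fixed centres

### 5.1 Branched covers

As in [BK2], we use the generalized Levi-Civita map. Take an isothermal coordinate $z$ centred at $a_j$, in which the kinetic metric is $e^{\varphi}|dz|^2$.

The geodesic equation $\ddot z=-\varphi_z\dot z^2$ gives
$$\dot z(t)=\dot z(0)\exp\Big(-\int_0^t\varphi_z\dot z\,dt'\Big).$$
So the exponential map has the form $v\mapsto vG(v)$, with $G$ smooth and $G(0)=1$. It follows that $\operatorname{dist}(z,0)/|z|$ extends to a smooth positive function.

Let $0<\alpha_j<2$. Under $z=w^{k_j}$, the Jacobi metric becomes
$$\big(a(w)|w|^{-\tilde\alpha_j}+b(w)|w|^{2k_j-2}\big)|dw|^2,\qquad \tilde\alpha_j=k_j\Big(\alpha_j-2+\frac2{k_j}\Big)\in[0,1), \tag{8}$$
where $a,b$ are smooth and $a(0)>0$. There are two cases.

- If $\tilde\alpha_j=0$, then $k_j\ge2$, and (8) is a smooth Riemannian metric. We call the point $w=0$ *regularized*.
- If $\tilde\alpha_j>0$, Lemma 4.1 applies with the model $a(0)|w|^{-\tilde\alpha_j}|dw|^2$. This is a Euclidean cone of total angle less than $2\pi$. A path through its vertex makes an angle less than $\pi$ on one side, so it can be shortened. Hence (M1) and (M2) hold at $w=0$.

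The geodesics constructed in Section 3 may pass through regularized points, which are collisions in the original system. The next lemma removes them.

### 5.2 Avoiding finitely many points

**Lemma 5.1.** *Let $S$ be a smooth Riemannian surface, possibly incomplete, and let $P\subset S$ be finite. If the geodesic flow has a compact invariant set of positive entropy, then it has one whose geodesics avoid $P$.*

*Proof.* **Step 1: a horseshoe.** We use Katok's theorem [Ka], in the form for flows given by [LY]. Suppose a smooth three-dimensional flow has a compact invariant set of positive entropy without equilibria. Then some transversal disc contains a compact set $\Omega$ on which a return map $\tau$, not necessarily the first, is hyperbolic and conjugate to the shift on $\{0,1\}^{\mathbb Z}$.

Incompleteness does not matter: multiply the vector field by a compactly supported cutoff equal to $1$ near the given invariant set. We identify $\Omega$ with the shift.

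Let $G\subset\Omega$ be the closed set of points whose orbit segment from $x$ to $\tau x$ meets $P$. The unit circles over $P$ are nowhere tangent to the flow. So $G$ lies in finitely many compact regular arcs of the disc.

At each point of $G$, such an arc is transverse to the unstable direction or to the stable direction. In the first case, a short piece of the arc contains at most one point with any given past $(x_i)_{i\le0}$. This is because nearby points with the same past lie on one local unstable curve. In the second case, the same holds for futures $(x_i)_{i\ge0}$.

By compactness, $G=G^+\cup G^-$ with $G^\pm$ closed, and there is $m$ such that:

- at most $m$ points of $G^+$ share any given past;
- at most $m$ points of $G^-$ share any given future.

**Step 2: avoiding $G^+$.** Choose $l$ with $2^l\ge ml+2$. There is $k$ such that, among points of $G^+$, the word $x_{-k}\dots x_0$ leaves at most $m$ possibilities for $x_1\dots x_{2l}$. Otherwise a limit as $k\to\infty$ would give $m+1$ points of $G^+$ with the same past.

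Let $Y$ be the subshift of finite type that forbids all words $x_{-k}\dots x_{2l}$ with $x\in G^+$. It is disjoint from $G^+$.

To see that $Y$ has positive entropy, start with any word of length $k+l$ and append blocks of length $l$. Each of the $l$ positions in the last block, regarded as position $0$ of a forbidden word, is compatible with at most $m$ choices of the next block. Exclude all these choices. At least two choices remain at every step, and no forbidden word ever appears. So the number of allowed words grows exponentially, and $Y$ has positive entropy.

A subshift of finite type with positive entropy contains all concatenations of two distinct words of some common length $p$. These concatenations form a full two-shift $\Omega'$ for $\tau^p$, and all their $\tau$-iterates avoid $G^+$.

**Step 3: avoiding $G^-$.** In $\Omega'$, at most $pm$ points of $\bigcup_{0\le i<p}\tau^{-i}G^-$ share any given future. Apply Step 2 to this set, with time reversed. We obtain a subshift of positive entropy all of whose $\tau$-iterates avoid $G$. The union of its flow orbits is the required set. ∎

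### 5.3 Proof of Theorem 2

By Theorem BK, we may assume $A=2\chi$. Regard the surface as an orbifold with a cone point of order $k_j$ at $a_j$. Its orbifold Euler characteristic is
$$\chi-\sum_j\Big(1-\frac1{k_j}\Big)=\chi-\frac A2=0 .$$
Such an orbifold is Euclidean and is finitely covered by a torus [Sc, §2]. So there is a finite branched covering from a torus $X$, with local degree $k_j$ at every point over $a_j$ and no other branching.

Give $X$ the lifted conformal structure. The lifted Jacobi metric has the form (8) at the points over the centres. Since $\sum\alpha_j>A$, some $\tilde\alpha_j$ is positive. Thus the singular set $\Sigma\subset X$ is nonempty, and by §5.1 we have a Marchal metric.

Choose a diffeomorphism $f:X\to\mathbb R^2/\mathbb Z^2$ that sends a point of $\Sigma$ to $0$. Proposition 3.1 and Lemma 2.3 give a compact invariant set of positive entropy over $X\setminus\Sigma$. By Lemma 5.1, there is one that also avoids the regularized points.

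Its projection to the original surface is compact and collision-free. The projection is finite-to-one, so it preserves entropy. ∎

### 5.4 Proof of Theorem 3

By Theorem BK, we may assume $A\le2$. The hypothesis requires at least two centres of order at least $1$, and each contributes at least $1$ to $A$. So there are exactly two such centres, $a_1$ and $a_2$, and $k_1=k_2=2$. Moreover $\alpha_1+\alpha_2>2$, so we may assume $\alpha_1>1$.

Choose an affine complex coordinate with $a_1=2$ and $a_2=-2$. Lift the Jacobi metric by the double cover
$$\mathbb C^*\to\mathbb C,\qquad \zeta\mapsto\zeta+\zeta^{-1},$$
which is branched over $a_1$ and $a_2$. By §5.1, the lifted metric has a finite singular set $\Sigma$ containing $b=1$, and (M1) and (M2) hold at its points. The isometry $\iota(\zeta)=1/\zeta$ fixes $b$ and exchanges the two ends of $\mathbb C^*$.

**A shortest closed curve.** Since $h>\sup V$, Jacobi length bounds a positive multiple of Euclidean length in the plane. A closed plane curve of bounded length far from the origin lies in a disc that misses $\pm2$, and its lifts are contractible. So the noncontractible closed curves of bounded length in $\mathbb C^*$ stay in a compact set. Hence there is a shortest noncontractible closed curve $c$, of length $\ell>0$.

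The curve $c$ is locally shortest, so it avoids $\Sigma$ and is a smooth geodesic. It is simple, since splitting it at a double point would give a shorter noncontractible loop.

**A second one.** The curve $c'=\iota(c)$ has the same properties. The point $b$ lies on the side of $c$ facing $0$ exactly when it lies on the side of $c'$ facing $\infty$. In particular, $c\ne c'$.

The two curves are disjoint. Otherwise they would cross transversally and, being homotopic up to orientation, would bound a bigon. Exchanging the sides of the bigon would give two noncontractible closed curves with corners and total length $2\ell$. Rounding the corners would contradict the definition of $\ell$.

**Conclusion.** The curves $c$ and $c'$ bound a compact annulus with $b$ in its interior, and this annulus satisfies the hypotheses of Proposition 3.2. Lemma 2.3 gives a compact invariant set of positive entropy over $\mathbb C^*\setminus\Sigma$. If $\alpha_2=1$, use Lemma 5.1 to avoid the regularized point $\zeta=-1$ as well. Projecting to the plane completes the proof. ∎
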